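\documentclass[reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,bm,hyperref}
\renewcommand{\paragraph}{\subsubsection*}
\renewcommand{\vec}{\bm}
\newcommand{\N}{\mathbb N}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inc}{\mathrel{+}=}
\newcommand{\dec}{\mathrel{-}=}
\newcommand{\Loop}[1]{\mathbf{loop}\,\{#1\}}
\newcommand{\Load}{\mathsf{Load}}
\newcommand{\Round}{\mathsf{Round}}
\newcommand{\Chk}{\mathsf{Check}}
\newcommand{\Zero}{\mathsf{Zero}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the Optimality of the Backward Coverability Algorithm}
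\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"unnemann, Mazowiecki, Sch\"utze, Sinclair-Banks, and W\k{e}grzycki
(ICALP 2023) place the time complexity of coverability in unary
$d$-dimensional vector addition systems at $n^{2^{\Theta(d)}}$ under the
exponential time hypothesis, and Schmitz and Sch\"utze (2023) prove that
the backward coverability algorithm meets this bound. The constants hidden
in the second exponent differ, so these results leave room for algorithms
that beat the backward algorithm by more than any fixed polynomial.

We rule such algorithms out. Let $e(d)$ be the true exponent of the
worst-case length of shortest covering runs in dimension~$d$. We show that
the backward algorithm runs in time $n^{O(e(d))}$, and that every algorithm
needs time $n^{\Omega(e(d))}$ under the non-uniform exponential time
hypothesis, with constants independent of~$d$. Without any hypothesis, the
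nondeterministic space complexity of coverability is $\Theta(e(d)\lg n)$,
and for alternating vector addition systems the backward algorithm is
time-optimal up to a fixed polynomial.

The proofs do not require knowing $e(d)$. They turn an arbitrary system with
a long shortest covering run into a hard instance, and into an exact
reusable loop, at the cost of a constant number of counters.
\end{abstract}
\maketitle

\section{Introduction}

\paragraph{Short Witnesses\nopunct} are the main source of upper bounds for
vector addition systems, with or without states (VASS and VAS). The model
for such arguments is Rackoff's~\cite{rackoff}: if a target configuration
can be covered at all, then it can be covered by a run of doubly exponential
length, and one can search for that run in exponential space.

The converse direction is much less automatic. A long shortest run need not
make a problem hard, since an algorithm does not have to follow the run.
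Hardness proofs, from Lipton's~\cite{lipton} onwards, therefore rely on
long runs of a very special shape: loops that take an exactly known number
of steps and then restore their counters, so that they can be used again.

\paragraph{The Backward Algorithm.}
The standard procedure for coverability computes, for $k=0,1,\dots$, the
minimal configurations that cover the target within $k$
steps~\cite{arnold,abdulla,finkel}. Its number of iterations is the largest
length of a shortest covering run. Bozzelli and Ganty~\cite{bozzelli} used
this to derive a doubly exponential running time from Rackoff's bound.
Lazi\'c and Schmitz~\cite{lazic} recast their analysis in terms of descending
chains, which also handles extensions such as alternating VASS
(AVASS)~\cite{courtois}.

\paragraph{Fine-grained Bounds.}
The dependence on the dimension~$d$ and the unary size~$n$ has been studied
since Mayr and Meyer~\cite{mayr} and Rosier and Yen~\cite{rosier}.
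K\"unnemann et al.~\cite{kunnemann} bound shortest covering runs in VAS by
$n^{4^d}$, and show that time $n^{2^{o(d)}}$ would contradict the exponential
time hypothesis (ETH).\footnote{This lower bound is sometimes quoted as
excluding time $n^{o(2^d)}$. We follow the statement in the arXiv version
of~\cite{kunnemann}; the reduction spends several counters on each doubling
of the exponent.} Schmitz and Sch\"utze~\cite{schmitz} prove an
$n^{2^{O(d)}}$ running time for the backward algorithm, on VAS and on
invertible or strictly increasing affine nets. More recently, coverability
parameterised by~$d$ was shown \textsf{XNL}-complete~\cite{pilipczuk}, and
the length bound was extended to the geometric dimension~\cite{geometric}.

These bounds match only up to a constant in the \emph{second} exponent. The
published lower bound constructions that we know of use at least two counters
per squaring, as in Yap's~\cite{yap}, and so reach an exponent of about
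$2^{d/2}$ at best. The upper bound arguments do not go below $2^d$. If the
backward algorithm takes time $n^{E}$, it thus remained possible that another
algorithm takes time $n^{\sqrt E}$.

\paragraph{Contributions.}
We close this gap by comparing the complexity of coverability with the length
of its witnesses directly. Let $e(d)$ be the exponent of~$n$ in the worst-case
length of shortest covering runs in dimension~$d$. All the constants below are
independent of~$d$.
\begin{itemize}
\item On VASS, the backward algorithm runs in time $n^{O(e(d))}$, and under
  the non-uniform ETH every algorithm needs time $n^{\Omega(e(d))}$. Hence
  there is a constant~$C$ such that, in every dimension, if some algorithm
  decides coverability in time $O(n^a)$, then the backward algorithm does so
  in time $O(n^{Ca})$ (Theorem~\ref{th-vass} and Corollary~\ref{cor-vass}).
\item Unconditionally, the nondeterministic space complexity of VASS
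  coverability is $\Theta(e(d)\lg n)$ (Theorem~\ref{th-vass}).
\item On AVASS, the polynomial optimality of the backward algorithm holds
  unconditionally (Theorem~\ref{th-avass}).
\item On invertible and on strictly increasing affine nets, we obtain upper
  and lower bounds on the exponent that match up to a factor $O(d)$ and ten
  counters (Corollary~\ref{cor-affine}).
\end{itemize}
We do not determine $e(d)$ itself. What we show is that the algorithmic
question reduces entirely to this extremal one. The situation resembles that
of Pettie and Ramachandran's minimum spanning tree algorithm~\cite{pettie},
which was proved optimal without its running time being known.

Two constructions in Section~\ref{sec-main} underlie these results. Both treat
the given long run as a black box. The \emph{squaring lemma} turns any VASS
with a long shortest covering run into an exact reusable loop. The idea is to
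make every increment optional and costly: a run that has only just enough time
to reach the target can then leave nothing behind in its counters. It follows
that $e(d)$ doubles every seven dimensions, which is what makes our constants
independent of~$d$. The \emph{simulation lemma} uses one long witness, at the
very end of a computation, to validate all the zero tests of a counter machine.
It combines this final check with the zero tests developed for lower bounds on
\emph{reachability}~\cite{clllm,co,lasota}.

\section{Counter Systems and Covering Trees}\label{sec-prelim}

We first fix a common syntax for the four classes of systems that we consider.

\paragraph{Counter Systems.}
Let $\sqsubseteq$ be the component-wise ordering on~$\N^d$. A $d$-dimensional
\emph{system}~$S$ has a finite set~$Q$ of states and finitely many rules. Its
\emph{configurations} are written $p(\vec u)$, with $p\in Q$ and
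$\vec u\in\N^d$; two configurations are compared by~$\sqsubseteq$ when they have
the same state. Rules are of two kinds.
\begin{itemize}
\item An \emph{update} $(p,\vec a,A,\vec b,p')$, with $\vec a,\vec b\in\N^d$ and
  $A\in\N^{d\times d}$, leads from $p(\vec u)$ to $p'(A(\vec u-\vec a)+\vec b)$
  provided $\vec u\sqsupseteq\vec a$. It is \emph{additive} if $A$ is the identity
  matrix~$I$.
\item A \emph{fork} $(p,p',p'')$ leads from $p(\vec u)$ to both $p'(\vec u)$ and
  $p''(\vec u)$.
\end{itemize}
A \emph{VASS} has only additive updates. An \emph{AVASS} may also have forks. An
\emph{invertible}~\cite{benedikt}, respectively \emph{strictly
increasing}~\cite{bonnet}, \emph{affine net} has no forks, and its matrices are
invertible over~$\mathbb Q$, respectively entry-wise at least~$I$. Each of the
four classes is closed under adding states, additive updates, and counters that
the existing rules leave unchanged.

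We describe additive rules by programs, in which $\Loop{P}$ repeats $P$ any
number of times and a decrement blocks if it would make a counter negative.

\paragraph{Coverability.}
An \emph{instance} $(S,t)$ is a system together with a target configuration
$t=q(\vec t)$. Its unary \emph{size} is $|Q|+\|\vec t\|_1$, plus one per rule,
plus $\|\vec a\|_1+\|\vec b\|_1+\|A-I\|_1$ per update, where $\|\cdot\|_1$ sums the
absolute values of the entries.

A \emph{covering tree} is a finite tree of configurations in which the children
of each inner node result from one rule and every leaf is $\sqsupseteq t$.
Without forks, it is a \emph{covering run}. The \emph{distance} $\dist(c)$ is the
least height of a covering tree with root~$c$, or $\infty$ if there is none.
All rules are monotone, hence
\begin{equation}\label{eq-mono}
  c\sqsubseteq c'\quad\text{implies}\quad\dist(c)\geq\dist(c')\;.
\end{equation}
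The \emph{coverability problem} asks whether $\dist(s)<\infty$ for a given
instance and source configuration~$s$. In this problem the source is also
written in unary and counts towards the input size~$n$.

\paragraph{The Backward Algorithm.}
Let $B_k$ be the set of minimal configurations of distance at most~$k$. Then
$B_0=\{t\}$, and $B_{k+1}$ consists of the minimal ones among
\begin{itemize}
\item the elements of $B_k$,
\item the configurations $p(\vec a+\vec x)$, for an update
  $(p,\vec a,A,\vec b,p')$, some $p'(\vec v)\in B_k$, and a minimal $\vec x\in\N^d$
  with $A\vec x+\vec b\sqsupseteq\vec v$, and
\item the configurations $p(\max(\vec v',\vec v''))$, for a fork $(p,p',p'')$ and
  $p'(\vec v'),p''(\vec v'')\in B_k$.
\end{itemize}
The backward algorithm computes these sets until $B_\ell=B_{\ell+1}$. We call the
least such $\ell$ the \emph{depth} of the instance. It is the largest finite
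distance.

\begin{fact}[cf.\ {\cite[Sec.~4.3]{schmitz}}]\label{fc-norm}
In an instance of size at most~$n$ and depth~$\ell$, the entries in~$B_k$ are at
most $n(k+1)$. For each $k\leq\ell$, some element of $B_k$ has distance
exactly~$k$.
\end{fact}
Indeed, a minimal $\vec x$ as above has no entry larger than the largest entry
of~$\vec v$, because $A$ has entries in~$\N$. The second assertion holds because
$B_k\neq B_{k-1}$ for $0<k\leq\ell$.

\begin{definition}[Length exponent]
Fix one of the four classes. Let $L_d(n)$ be the largest depth of its
$d$-dimensional instances of size at most~$n$, and let
\[
  e(d)\eqdef\limsup_{n\to\infty}\frac{\lg L_d(n)}{\lg n}\;.
\]
An \emph{extremal witness} for $(d,n)$ is a tuple $(S,t,s,\ell)$, where $(S,t)$ is
such an instance, $\dist(s)=\ell=L_d(n)$, and the entries of~$s$ are at most
$n(\ell+1)$.
\end{definition}
The class will always be clear from the context. Extremal witnesses exist by
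Fact~\ref{fc-norm}. The function $L_d(n)$ is monotone in both arguments, and a
path of states shows that $L_0(n)\geq\lfloor(n-1)/2\rfloor$. Thus $e$ is
non-decreasing and $e(d)\geq 1$.

The exponent $e(d)$ is finite. For VASS and AVASS we recover this in
Section~\ref{sub-thin}. For the two classes of affine nets, the depth is at most
$n^{2^{O(d)}}$ by~\cite[Sec.~4.3]{schmitz}; that result is stated without states,
but the $i$th state can be encoded by the values $(i,|Q|-i)$ of two more counters.
For fixed~$d$, the numbers in an extremal witness therefore have $O(\lg n)$ bits.

\paragraph{Machines.}
Space is measured on Turing machines with a read-only input and one binary work
tape, so that constant factors are meaningful. Time may be measured in any
deterministic model polynomially related to Turing machines.

A \emph{counter machine}~$M$ has three counters $y_1,y_2,y_3$, an initial and an
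accepting state, and instructions that increment a counter, decrement it, or test
it for zero. An \emph{alternating} one may also have forks. We write $|M|$ for its
number of states and instructions. We say that $M$ \emph{$B$-accepts} if it has a
finite computation tree that starts in the initial state with zero counters, has
all its leaves in the accepting state, and has no counter value above~$B$.

\begin{fact}[cf.\ \cite{fischer}]\label{fc-cm}
From a nondeterministic or alternating Turing machine~$T$, a word~$w$, and a
number~$m$ in unary, one can compute in logarithmic space a counter machine that
$2^m$-accepts if and only if $T$ accepts~$w$ within $m$ work cells. It has forks
only if $T$ is alternating.
\end{fact}
This is the usual encoding. The head positions are kept in the states, the two
halves of the work tape are kept as binary numbers in two counters, and the third
counter serves to double and halve them.

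Finally, we use the exponential time hypothesis~\cite{ip} in the following
\emph{non-uniform} form: there is $0<\delta\leq 1$ such that, for all sufficiently
large~$m$, every Boolean circuit deciding the satisfiability of 3-CNF formulae
over $m$ variables has size at least $2^{\delta m}$.

\section{Main Result}\label{sec-main}

We prove two theorems on the length exponent. Theorem~\ref{th-growth} states that
it grows geometrically at every dimension; it rests on thinness
(Section~\ref{sub-thin}) and on the squaring lemma (Section~\ref{sub-square}).
Theorem~\ref{th-lower} turns it into a complexity lower bound
(Section~\ref{sub-sim}).

\subsection{Thinness}\label{sub-thin}
In this subsection the class is that of VASS or of AVASS. Thin configurations were
introduced by K\"unnemann et al.~\cite{kunnemann}, and Schmitz and
Sch\"utze~\cite{schmitz} showed that the backward algorithm only meets nearly thin
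ones. We need the same statement with their explicit thresholds replaced by the true
worst-case lengths.

\begin{definition}[Thin configuration]
Given $n$, let $N_i\eqdef n\cdot(L_{i-1}(n)+1)$. A configuration of dimension~$d$ is
\emph{thin} if, for all $1\leq i\leq d$, its $i$th smallest entry is at most~$N_i$.
\end{definition}

\begin{lemma}[Thinness]\label{lem-thin}
In an instance of size at most~$n$, every element of every $B_k$ is thin.
\end{lemma}
\begin{proof}
Let $p(\vec u)\in B_k$, and number the counters so that
$\vec u(1)\leq\dots\leq\vec u(d)$. Suppose that $\vec u(i)>N_i$. Erase the counters
$i,\dots,d$. This gives an instance of dimension $i-1$ and size at most~$n$, in which
the projection of $p(\vec u)$ has distance at most~$k$. That projection therefore has
a covering tree of height at most $\min(k,L_{i-1}(n))$.

Let $\vec u'$ be $\vec u$ with the entries $i,\dots,d$ lowered to~$N_i$, and apply the
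same tree of rules from $p(\vec u')$. Each rule requires and removes at most $n$ units
of a counter, so the erased counters stay at least~$n$ on every branch. They thus enable
every rule and cover the target. Hence $\dist(p(\vec u'))\leq k$, contradicting the
minimality of $p(\vec u)$.
\end{proof}

\begin{remark}[Number of thin configurations]\label{rk-count}
There are at most $n\cdot d!\cdot\prod_{i=1}^d(N_i+1)$ thin configurations. For
fixed~$d$, this is at most $n^{\theta(d)+o(1)}$, where
\[
  \theta(d)\eqdef 1+\sum_{0\leq i<d}(1+e(i))\;.
\]
By Fact~\ref{fc-norm} and Lemma~\ref{lem-thin}, each distance up to the depth is attained
by a thin configuration. Hence
\begin{equation}\label{eq-theta}
  e(d)\leq\theta(d)\;,\qquad\text{and so}\qquad
  \theta(d+1)+1\leq 2\,(\theta(d)+1)\;.
\end{equation}
In particular $e(d)<2^{d+1}$.
\end{remark}

\subsection{Loading and Metering}
The source of an extremal witness is too large to be written in unary. We produce it by
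weak doubling in the manner of Hopcroft and Pansiot~\cite{hopcroft}, filling all the
counters at once so that two auxiliary counters suffice.

\begin{lemma}[Loading]\label{lem-load}
Let $\vec v\in\N^k$ have entries below $2^b$, where $b\geq 1$. There is an additive program
$\Load(\vec v)$ of size $O((k+1)b)$, over $k$ counters~$\vec x$ and two private counters,
with the following property. Starting from zero, every complete execution ends with
$\vec x\sqsubseteq\vec v$, and some complete execution ends with $\vec x=\vec v$.
\end{lemma}
\begin{proof}
Write $\vec v=\sum_{j<b}2^j\vec v_j$ with $\vec v_j\in\{0,1\}^k$. The program performs
$z\inc 1$ and then, for $j=0,\dots,b-1$ in turn,
\[
  \Loop{z\dec 1,\ z'\inc 2,\ \vec x\inc\vec v_j};\quad
  \Loop{z'\dec 1,\ z\inc 1}\;.
\]
By induction, $z+z'\leq 2^j$ when phase~$j$ begins: the first loop is then taken at most
$2^j$ times, and the phase at most doubles the sum. If all the loops are iterated fully,
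then $\vec v_j$ is added exactly $2^j$ times.
\end{proof}

Next, we use an instance to test that a counter is large. Let $(S,q(\vec t))$ be an instance
over counters~$\vec x$, and let $g$ be another counter. The \emph{metered copy} $S[g]$ is a
fresh copy of~$S$ in which every rule is preceded, through a new intermediate state, by
$g\dec 1$. It has one further rule, which subtracts $\vec t$ and leads from~$q$ to a final
state~$f$. The state~$f$ has no outgoing rule and is shared by all the copies. Every branch
pays one unit of~$g$ per rule of~$S$, hence
\begin{equation}\label{eq-meter}
  \text{$S[g]$ covers $f(\vec 0)$ from $p(\vec x,g)$}
  \quad\text{if and only if}\quad g\geq\dist(p(\vec x))\;.
\end{equation}
Suppose that $\dist(p(\vec s))=\ell$ and that $\vec x$ was produced by $\Load(\vec s)$. By
\eqref{eq-mono} and~\eqref{eq-meter}, the condition $g\geq\ell$ is then necessary for
covering $f(\vec 0)$, and it is sufficient if $\vec x=\vec s$.

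\subsection{Squaring Lemma}\label{sub-square}
In a VASS, this test can be used only once. A covering run may leave arbitrary values
in~$\vec x$, a VASS cannot force their removal, and a single leftover unit may make the
next covering run very short. The following lemma overcomes this.

\begin{lemma}[Squaring]\label{lem-square}
For VASS and for AVASS, $e(d+7)\geq 2\,e(d)$ for all $d\geq 0$.
\end{lemma}

Call a VASS $W$ with two distinguished states $\iota$ and $f$ a \emph{$K$-clock} if
\begin{enumerate}
\item[(a)] it has a run of length $K$ from $\iota(\vec 0)$ to $f(\vec 0)$, and
\item[(b)] every run of length at most~$K$ from $\iota(\vec 0)$ to the state~$f$ has length
  exactly~$K$ and ends in $f(\vec 0)$.
\end{enumerate}
The key step is that every long shortest covering run yields a clock.

\begin{claim}\label{cl-clock}
Let $(S,q(\vec t))$ be a $d$-dimensional VASS instance of size~$n$. Let
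$\dist(p(\vec s))=\ell<\infty$, where $\vec s$ has entries below $2^b$ and $b\geq 1$. Then
for some $K\geq\ell$ there is a $K$-clock of dimension $d+2$ and size $O(n+(d+1)b)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl-clock}]
Let $V$ be the VASS that starts in a state~$\iota$, runs $\Load(\vec s)$, enters $S$ at~$p$,
and can move from $q$ to a new state~$f$ by subtracting~$\vec t$. It has a run from
$\iota(\vec 0)$ to the state~$f$. By~\eqref{eq-mono}, every such run has length at least~$\ell$.

We obtain $W$ from $V$ in two steps. First, replace each rule with vectors $\vec a$
and~$\vec b$ by a path through fresh states, made of one idle step, then $\|\vec a\|_1$ unit
decrements, then $\|\vec b\|_1$ unit increments. Second, replace each unit increment by a
choice between two paths with the same endpoints:
\begin{itemize}
\item \emph{performing} it, in two steps: the increment, then an idle step;
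\item \emph{skipping} it, in one idle step.
\end{itemize}
Every run of $V$ from $\iota(\vec 0)$ to~$f$ gives one of~$W$. Conversely, a run of~$W$ from
$\iota(\vec 0)$ to~$f$ follows a sequence of rules of~$V$, using at least one step for each.
That sequence is a run of~$V$, since restoring the skipped increments only raises the counters.
Thus the least length~$K$ of a run of~$W$ from $\iota(\vec 0)$ to the state~$f$ is finite, and
$K\geq\ell$.

It remains to show that every such run of length~$K$ ends in $f(\vec 0)$. Suppose that some
counter~$x$ is positive at its end. As $x$ starts at zero, there is a last performed increment
of~$x$. From then on $x$ never increases, so it is at least~$1$ in all the later configurations.
Skipping this increment therefore gives a valid run to~$f$ of length $K-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-square}]
Fix~$d$, and let $(S,t,p(\vec s),\ell)$ be an extremal witness for $(d,n)$. We build an instance
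of dimension at most $d+7$ and size $O(n)$, with a constant depending on~$d$, in which some
configuration has finite distance at least~$\ell^2$. This gives $L_{d+7}(O(n))\geq L_d(n)^2$ for
all large~$n$, and the lemma follows.

\smallskip\noindent\emph{VASS.}
Let $W$ be the $K$-clock of Claim~\ref{cl-clock}. It has size $O(n)$, and $\lg K=O(\lg n)$ because
$K\leq L_{d+2}(O(n))$. Take three new counters $h$, $h'$, and~$y$. For $c\in\{0,-1\}$, let
$\Round(c)$ be the program that runs $\Loop{h'\dec 1,\ h\inc 1}$ and then traverses a copy of~$W$
from $\iota$ to~$f$, in which every step additionally performs
\[
  h\dec 1,\quad h'\inc 1,\quad y\inc c\;.
\]
Both copies use the same $d+2$ counters of~$W$.

Suppose that a round starts with the counters of~$W$ at zero and with $h+h'\leq K$. It can take at
most $K$ steps inside~$W$. If it completes, then by~(b) it takes exactly $K$ steps there, adds $cK$
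to~$y$, and leaves the counters of~$W$ at zero. It also preserves $h+h'$, so the same assumptions
hold for the next round. Conversely, by~(a), the round can be completed if $h+h'=K$ and $y+cK\geq 0$.

Now consider the program
\[
  \Load(K)\text{ on $h$};\quad \Loop{\Round(0);\ y\inc 1};\quad\Round(-1)\;,
\]
started from zero, with its last state as target. It has $(d+2)+3+2=d+7$ counters and size $O(n)$.
It can be completed by loading exactly~$K$ and iterating the loop $K$ times. Every complete execution
subtracts $K$ from~$y$ in its last round. It therefore contains at least $K$ earlier rounds, each of
at least $K$ steps, and has length at least $K^2\geq\ell^2$.

\smallskip\noindent\emph{AVASS.}
Here forks make the test~\eqref{eq-meter} reusable. Let $\Chk(g)$ be a fork whose first branch
continues the program and whose second branch enters $S[g]$ at~$p$. Consider the following program,
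started from zero, with target $f(\vec 0)$:
\begin{align*}
  &\Load(\vec s,\ell)\text{ on $(\vec x,h)$};\\
  &\mathbf{loop}\,\{\,\Loop{h\dec 1,\ h'\inc 1};\ \Chk(h');\\
  &\phantom{\mathbf{loop}\,\{\,}\Loop{h'\dec 1,\ h\inc 1};\ \Chk(h);\ y\inc 1\,\};\\
  &\text{enter $S[y]$ at $p$}\;.
\end{align*}
It has $d+5$ counters and size $O(n)$. It has a covering tree, obtained by loading exactly, iterating
the inner loops fully, and iterating the outer loop $\ell$ times.

In any covering tree, follow the first branch at each check. Between the loading and the entry into
$S[y]$, we have $\vec x\sqsubseteq\vec s$ and $h+h'\leq\ell$. Each check thus forces its counter to
equal~$\ell$, so at least $\ell$ steps separate the two checks of an iteration. The last line forces
at least $\ell$ iterations. Hence the tree has height at least~$\ell^2$.
\end{proof}

Together with thinness, this shows that the top dimension dominates all the lower ones combined, and
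that a constant number of counters changes the exponent by a constant factor only.

\begin{theorem}[Geometric growth]\label{th-growth}
For VASS and for AVASS, and for all $d\geq 0$,
\[
  \theta(d)+1\leq 28\,e(d)\qquad\text{and}\qquad e(d+10)\leq 2^{15}\,e(d)\;.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-square} and monotonicity, $e(d-j)\leq 2^{-\lfloor j/7\rfloor}e(d)$ for
$0\leq j\leq d$. Hence $\sum_{i\leq d}e(i)\leq 14\,e(d)$. Since every $e(i)$ is at least~$1$,
\[
  \theta(d)+1=2+\sum_{i<d}(1+e(i))\leq 2\sum_{i\leq d}e(i)\leq 28\,e(d)\;.
\]
By~\eqref{eq-theta}, $e(d+10)\leq\theta(d+10)\leq 2^{10}(\theta(d)+1)\leq 2^{15}e(d)$.
\end{proof}

\subsection{From Long Witnesses to Hardness}\label{sub-sim}
We now work in any of the four classes. The zero tests in the next proof come from reachability lower
bounds~\cite{clllm,co,lasota}, where they are validated by the exact target configuration. Here a metered
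copy validates them instead.

\begin{lemma}[Simulation]\label{lem-sim}
Let $(S,t)$ be a $d$-dimensional instance, and let $\dist(p(\vec s))=\ell<\infty$. Let $M$ be a counter
machine, alternating only if the class is that of AVASS, and let $B\geq 1$ satisfy
\begin{equation}\label{eq-room}
  2\,|M|\,(B+1)^4\leq\ell\;.
\end{equation}
Then there is an input to the coverability problem, in the same class and of dimension $d+10$, that is
positive if and only if $M$ $B$-accepts. It is computable in logarithmic space from $S$, $t$, $p$, $M$, and
the binary representations of $\vec s$, $\ell$, and~$B$.
\end{lemma}
\begin{proof}
Let $R\eqdef|M|(B+1)^3$, so that $2BR\leq\ell$. If $M$ $B$-accepts, then a smallest accepting tree repeats no
configuration along a branch, and so has at most $R$ zero tests on each branch.

We use the $d$ counters $\vec x$ of~$S$, counters $y_j$ and $\bar y_j$ for $j=1,2,3$, two counters $r$ and~$g$,
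and the two private counters of the loader. The system starts from zero, has target $f(\vec 0)$, and works in
three stages.
\begin{enumerate}
\item It runs $\Load(\vec s,B,B,B,R,\ell-2BR)$ on $(\vec x,\bar y_1,\bar y_2,\bar y_3,r,g)$.
\item It runs $M$. Each increment of~$y_j$ also decrements~$\bar y_j$, and each decrement of $y_j$ also
  increments~$\bar y_j$. Forks are kept. Each zero test of~$y_j$ is replaced by the program
  \begin{align*}
    \Zero_j:\qquad r\dec 1;\quad
    &\Loop{\bar y_j\dec 1,\ y_j\inc 1,\ g\inc 1};\\
    &\Loop{y_j\dec 1,\ \bar y_j\inc 1,\ g\inc 1}\;.
  \end{align*}
  From the accepting state of~$M$, the system may move to a new state where it can repeat the decrement
  of~$y_1$ and the program $\Zero_1$ at will.
\item From that new state, it enters $S[g]$ at~$p$.
\end{enumerate}
The construction only copies rules and does binary arithmetic, so logarithmic space suffices.

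Assume that $M$ $B$-accepts. Load exactly, and follow a smallest accepting tree, iterating both loops of every
$\Zero_j$ fully. Each test then adds $2B$ to~$g$ and restores $y_j$ and~$\bar y_j$. At each leaf, empty $y_1$ and
repeat $\Zero_1$ until $r=0$. Every branch enters the third stage with $\vec x=\vec s$ and $g=\ell$, and
succeeds by~\eqref{eq-meter}.

Conversely, consider a covering tree and any of its branches. The branch enters the third stage with
$\vec x\sqsubseteq\vec s$, hence with $g\geq\ell$ by \eqref{eq-mono} and~\eqref{eq-meter}. So $g$ has gained at least
$2BR$ during the second stage. Throughout that stage $y_j+\bar y_j\leq B$, so each loop in a test is taken at most
$B$ times. The counter $r$ allows at most $R$ tests. Therefore, in every test on the branch, both loops are taken
exactly $B$ times. For the first loop this means that $y_j=0$ before the test, and for the second that $y_j=0$ after
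it. This holds on all branches, so the second stage describes an accepting computation tree of~$M$ with values at
most~$B$.
\end{proof}

We apply the lemma to extremal witnesses. We have no efficient way of finding those. For circuits this does not
matter, and for the unconditional bounds we supply them as part of the input of a diagonal machine.

\begin{theorem}[Lower bounds from lengths]\label{th-lower}
There is an absolute constant $C$ such that the following holds for each of the four classes, every $d\geq 0$, and
every real $a\geq 1$.
\begin{enumerate}
\item If coverability in dimension $d+10$ is decidable in nondeterministic space $a\lg n+O(1)$, then $e(d)\leq Ca$.
\item For AVASS, if it is decidable in time $O(n^a)$, then $e(d)\leq Ca$.
\item Under the non-uniform ETH, if it is decidable in time $O(n^a)$, then $e(d)\leq Ca/\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $d$, $a$, and the assumed algorithm~$\mathcal A$. The constants $c_0,\dots,c_3$ below are absolute, while
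``large~$n$'' may depend on $d$, $a$, and~$\mathcal A$.

\smallskip\noindent\emph{Parts (1) and (2).}
Consider words $w$ that encode a tuple $(T',S,t,s,\ell,1^m)$, where $T'$ is a Turing machine, $(S,t)$ is a
$d$-dimensional instance, and $s$ and $\ell$ are in binary. The machine $T'$ is nondeterministic for~(1) and
alternating for~(2). Let $M_w$ be the counter machine that Fact~\ref{fc-cm} associates with $T'$, the whole
word~$w$, and~$m$. Let $\rho(w)$ be the output of the construction of Lemma~\ref{lem-sim} on these data, with
$M=M_w$ and $B=2^m$. If $w$ is malformed or \eqref{eq-room} fails, let $\rho(w)$ be a fixed input. The map~$\rho$
does not check whether $\dist(s)=\ell$, and it is computable in logarithmic space.

There is a machine $T$ of the same kind as~$T'$ that works in space $c_0\,a\lg|w|+O(1)$ and satisfies
\begin{equation}\label{eq-diag}
  \text{$T$ accepts $w$}\quad\text{if and only if}\quad\text{$\rho(w)$ is negative}\;.
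\end{equation}
For~(1), compose $\rho$ with~$\mathcal A$ and complement by inductive counting~\cite{immerman,szelepcsenyi}. This
stores an absolute number of configurations and of counters of the same length. For~(2), the composition takes
deterministic time $|w|^{O(a)}$. The alternating simulation of Chandra, Kozen, and Stockmeyer~\cite{cks} then stores
an absolute number of time and position indices. In both cases $c_0$ does not depend on~$\mathcal A$.

For each $n$, take an extremal witness $(S,t,s,\ell)$ for $(d,n)$, let $m\eqdef\lceil 3c_0\,a\lg n\rceil$, and let
$w$ encode $(T,S,t,s,\ell,1^m)$. For large~$n$ we have $|w|\leq n^2$. Hence $T$ uses at most $m$ cells on~$w$, and
$|M_w|\leq n^{c_1}$. If \eqref{eq-room} held, then by Lemma~\ref{lem-sim} and Fact~\ref{fc-cm}, $\rho(w)$ would be
positive if and only if $T$ accepts~$w$, contradicting~\eqref{eq-diag}. Therefore
\[
  L_d(n)=\ell<2\,n^{c_1}(2^m+1)^4
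\]
for all large~$n$, and $e(d)\leq c_1+12\,c_0\,a$.

\smallskip\noindent\emph{Part (3).}
A 3-CNF formula over $m$ variables can be written with $O(m^3)$ bits, and its satisfiability can be decided in
$O(m)$ work cells. By Fact~\ref{fc-cm}, it translates into a counter machine~$M$ and a bound~$B$ such that
$2|M|(B+1)^4\leq 2^{c_2m}$ and $M$ $B$-accepts exactly when the formula is satisfiable.

Take an extremal witness for $(d,n)$, and let $m\eqdef\lfloor(\lg\ell)/c_2\rfloor$. Then \eqref{eq-room} holds,
$m=O(\lg n)$, and $m$ tends to infinity with~$n$. Given the witness, Lemma~\ref{lem-sim} and $\mathcal A$ decide the
satisfiability of every formula over $m$ variables in time $n^{O(a)}$. Hard-wiring the witness gives a circuit of
size at most $n^{c_3a}$ for large~$n$. By hypothesis, $\delta m\leq c_3\,a\lg n$ for all large~$n$, and so
$e(d)\leq c_2c_3\,a/\delta$.
\end{proof}

\begin{remark}[Uniformity]
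Non-uniformity serves only to obtain the witness. Suppose that one can print in time $O(n^b)$ a $d$-dimensional
instance and a source, of total bit length $O(n)$, whose distance~$\ell$ is finite and at least~$n^E$. An $O(n^a)$
algorithm in dimension $d+10$ can compute $\ell$ by binary search: to test whether $\ell\leq F$, load the source and
the number~$F$, and run the metered copy. The proof of~(3) then yields an algorithm for satisfiability, and the
ordinary ETH gives $a+b=\Omega(E)$. Any explicit improvement of the lower bounds on lengths is thus also an
improvement of the lower bounds under ETH.
\end{remark}

\section{Applications}\label{sec-apps}

It remains to combine the two theorems with an analysis of the backward algorithm. We do so for VASS in
Section~\ref{sec-vass} and for AVASS in Section~\ref{sec-avass}, and state what survives for affine nets in
Section~\ref{sec-affine}.

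\subsection{Coverability in Vector Addition Systems}\label{sec-vass}

\begin{theorem}\label{th-vass}
There is an absolute constant $C$ such that the following holds for VASS, for every $d\geq 0$ and every real
$a\geq 1$.
\begin{enumerate}
\item In dimension~$d$, the backward algorithm runs in time $O(n^{Ce(d)})$, and coverability is decidable in
  nondeterministic space $Ce(d)\lg n+O(1)$.
\item If coverability in dimension $d$ is decidable in nondeterministic space $a\lg n+O(1)$, then $a\geq e(d)/C$.
\item Under the non-uniform ETH, if it is decidable in time $O(n^a)$, then $a\geq\delta\,e(d)/C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $P\eqdef n^{\theta(d)+1}$. By Lemma~\ref{lem-thin} and Remark~\ref{rk-count}, for large~$n$ the number of
iterations, the cardinality of each~$B_k$, and the entries in each~$B_k$ are all at most~$P$. For an additive update,
the only candidate produced from $p'(\vec v)$ is
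\begin{equation}\label{eq-pre}
  p\bigl(\vec a+\max(\vec v-\vec b,\vec 0)\bigr)\;.
\end{equation}
An iteration thus forms at most $(n+1)P$ candidates and compares them pairwise. The total time is polynomial in~$P$,
with an absolute degree, and $P\leq n^{28e(d)}$ by Theorem~\ref{th-growth}.

Every element of the final basis is obtained from~$t$ by a sequence of steps~\eqref{eq-pre} through elements of the
sets~$B_k$, which are thin. A thin configuration takes $O(\lg P)$ bits for large~$n$. A nondeterministic machine can
guess such a sequence within that space, and accept when its current configuration is below the source. This is sound,
because every step~\eqref{eq-pre} leads to a configuration of finite distance. This proves~(1).

For $d<10$, parts (2) and~(3) hold because $e(d)<2^{10}$ and $a\geq 1$. For $d\geq 10$, Theorem~\ref{th-lower} bounds
$e(d-10)$, and $e(d)\leq 2^{15}e(d-10)$ by Theorem~\ref{th-growth}.
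\end{proof}

Eliminating $e(d)$ between (1) and (3) gives the announced optimality.

\begin{corollary}\label{cor-vass}
Under the non-uniform ETH, there is a constant $C$ such that, for all $d$ and all $a\geq 1$, if some algorithm decides
coverability in unary $d$-dimensional VASS in time $O(n^a)$, then the backward algorithm does so in time $O(n^{Ca})$.
\end{corollary}

\begin{remark}[Sources and states]
The exponent $e(d)$ ranges over all sources, however large. The system~$V$ in the proof of Claim~\ref{cl-clock} shows
that, for $d\geq 2$, the exponent for shortest covering runs from the zero vector lies between $e(d-2)$ and~$e(d)$. It
is therefore also $\Theta(e(d))$.

Theorem~\ref{th-vass} and Corollary~\ref{cor-vass} hold for VAS and Petri nets as well. These are VASS with one state.
Conversely, a VAS simulates a VASS with three more counters and a polynomial increase in size~\cite[Lem.~2.1]{hopcroft},
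which by Theorem~\ref{th-growth} only affects the constants.
\end{remark}

\subsection{Coverability in Alternating Vector Addition Systems}\label{sec-avass}
With forks, the lower bound on time needs no hypothesis.

\begin{theorem}\label{th-avass}
There is an absolute constant $C$ such that the following holds for AVASS, for every $d\geq 0$ and every real
$a\geq 1$. In dimension~$d$, the backward algorithm runs in time $O(n^{Ce(d)})$. If any algorithm decides coverability
in dimension~$d$ in time $O(n^a)$, then $a\geq e(d)/C$, and hence the backward algorithm runs in time $O(n^{C^2a})$.
\end{theorem}
\begin{proof}
The upper bound is proved as in Theorem~\ref{th-vass}. The only change is that each fork contributes up to $P^2$
candidates per iteration. The lower bound is immediate for $d<10$. For $d\geq 10$, it follows from
Theorem~\ref{th-lower}(2) and Theorem~\ref{th-growth}.
\end{proof}

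\subsection{Coverability in Affine Nets}\label{sec-affine}
The simulation lemma uses nothing about~$S$ beyond monotonicity. The clock construction does need additive updates,
since the units created by a matrix cannot be skipped one at a time. We do not know whether the squaring lemma holds for
affine nets, and our bounds for them are accordingly weaker.

\begin{corollary}\label{cor-affine}
There is an absolute constant $C$ such that the following holds for invertible affine nets and for strictly increasing
affine nets, for every $d\geq 1$ and every real $a\geq 1$. In dimension~$d$, the backward algorithm can be run in time
$O(n^{Cd\,e(d)})$. Under the non-uniform ETH, if coverability in dimension $d+10$ is decidable in time $O(n^a)$, then
$a\geq\delta\,e(d)/C$.
\end{corollary}
\begin{proof}
By Fact~\ref{fc-norm}, one can compute $B_{k+1}$ by enumerating the configurations with entries at most $n(k+2)$. One
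keeps the minimal ones among those that are above an element of~$B_k$, or have a successor above one. For an instance of
depth~$\ell$, this takes total time $(n(\ell+2))^{O(d)}$. The lower bound is Theorem~\ref{th-lower}(3).
\end{proof}

A factor $O(d)$ and a shift of the dimension by ten do not change an exponential growth rate. Under the same hypothesis,
if $E(d)$ is either the time exponent of the backward algorithm or the infimum of the time exponents of all algorithms,
then $\limsup_d E(d)^{1/d}=\limsup_d e(d)^{1/d}$. Thus no algorithm improves on the base of the double exponential for
these affine nets either.

\begin{thebibliography}{99}\small
\bibitem{abdulla} P.~A. Abdulla, K.~\v{C}er\=ans, B.~Jonsson, and Y.-K. Tsay. Algorithmic analysis of programs with well quasi-ordered domains. \emph{Inform. Comput.}, 160, 2000.
\bibitem{arnold} A.~Arnold and M.~Latteux. R\'ecursivit\'e et c\^ones rationnels ferm\'es par intersection. \emph{Calcolo}, 15, 1978.
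\bibitem{benedikt} M.~Benedikt, T.~Duff, A.~Sharad, and J.~Worrell. Polynomial automata: Zeroness and applications. In \emph{LICS}, 2017.
\bibitem{bonnet} R.~Bonnet, A.~Finkel, and M.~Praveen. Extending the Rackoff technique to affine nets. In \emph{FSTTCS}, 2012.
\bibitem{bozzelli} L.~Bozzelli and P.~Ganty. Complexity analysis of the backward coverability algorithm for VASS. In \emph{RP}, 2011.
\bibitem{cks} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J.~ACM}, 28, 1981.
\bibitem{courtois} J.-B. Courtois and S.~Schmitz. Alternating vector addition systems with states. In \emph{MFCS}, 2014.
\bibitem{geometric} W.~Czerwi\'nski, R.~Guttenberg, {\L}.~Orlikowski, H.~Sinclair-Banks, and Y.~Zheng. Exploring VASS parameterised by geometric dimension. In \emph{ICALP}, 2026. arXiv:2602.15483.
\bibitem{clllm} W.~Czerwi\'nski, S.~Lasota, R.~Lazi\'c, J.~Leroux, and F.~Mazowiecki. The reachability problem for Petri nets is not elementary. \emph{J.~ACM}, 68, 2021.
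\bibitem{co} W.~Czerwi\'nski and {\L}.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. In \emph{FOCS}, 2021.
\bibitem{finkel} A.~Finkel and Ph.~Schnoebelen. Well-structured transition systems everywhere! \emph{Theor. Comput. Sci.}, 256, 2001.
\bibitem{fischer} P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg. Counter machines and counter languages. \emph{Math. Syst. Theory}, 2, 1968.
\bibitem{hopcroft} J.~Hopcroft and J.-J. Pansiot. On the reachability problem for 5-dimensional vector addition systems. \emph{Theor. Comput. Sci.}, 8, 1979.
\bibitem{immerman} N.~Immerman. Nondeterministic space is closed under complementation. \emph{SIAM J. Comput.}, 17, 1988.
\bibitem{ip} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J.~Comput. Syst. Sci.}, 62, 2001.
\bibitem{kunnemann} M.~K\"unnemann, F.~Mazowiecki, L.~Sch\"utze, H.~Sinclair-Banks, and K.~W\k{e}grzycki. Coverability in VASS revisited: Improving Rackoff's bound to obtain conditional optimality. In \emph{ICALP}, 2023. arXiv:2305.01581.
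\bibitem{lasota} S.~Lasota. Improved Ackermannian lower bound for the Petri nets reachability problem. In \emph{STACS}, 2022.
\bibitem{lazic} R.~Lazi\'c and S.~Schmitz. The ideal view on Rackoff's coverability technique. \emph{Inform. Comput.}, 277, 2021.
\bibitem{lipton} R.~J. Lipton. The reachability problem requires exponential space. Technical Report~62, Yale University, 1976.
\bibitem{mayr} E.~W. Mayr and A.~R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. \emph{Adv. Math.}, 46, 1982.
\bibitem{pettie} S.~Pettie and V.~Ramachandran. An optimal minimum spanning tree algorithm. \emph{J.~ACM}, 49, 2002.
\bibitem{pilipczuk} M.~Pilipczuk, S.~Schmitz, and H.~Sinclair-Banks. A note on the parameterised complexity of coverability in vector addition systems. In \emph{IPEC}, 2025. arXiv:2511.19212.
\bibitem{rackoff} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theor. Comput. Sci.}, 6, 1978.
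\bibitem{rosier} L.~E. Rosier and H.-C. Yen. A multiparameter analysis of the boundedness problem for vector addition systems. \emph{J.~Comput. Syst. Sci.}, 32, 1986.
\bibitem{schmitz} S.~Schmitz and L.~Sch\"utze. On the length of strongly monotone descending chains over $\N^d$. arXiv:2310.02847, 2023.
\bibitem{szelepcsenyi} R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. \emph{Acta Inform.}, 26, 1988.
\bibitem{yap} C.~K. Yap. A new lower bound construction for commutative Thue systems with applications. \emph{J.~Symb. Comput.}, 12, 1991.
\end{thebibliography}
\end{document}
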